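\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Question}[The]{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\tX}{\widetilde{X}}

\begin{document}

\begin{center}
{\Large\bf Sharp $L^p$ Vanishing Theorems in Degree One for Balanced Hyperbolic and Other Compact Complex Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Marouani and Popovici proved that the universal cover of a balanced hyperbolic manifold has no non-zero harmonic $L^2$-form of degree $1$ and of pure type. We extend this to $L^p$ for all $p\leq 4$ and to every compact complex manifold whose universal cover does not fibre properly over the disc. Both the exponent and the hypothesis are optimal. If the cover is not generically covered by compact subvarieties of codimension less than $k\geq 2$, the optimal exponent is $2k$. For $p\leq 4$, the restriction to pure types can be removed on K\"ahler manifolds, which extends Gromov's theorem on K\"ahler groups from $\ell^2$- to $\ell^4$-cohomology in the non-amenable case. It cannot be removed on balanced hyperbolic manifolds.}

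\section{Introduction}

Let $X$ be a compact connected complex manifold with $\dim_\C X=n\geq 2$ and let $\tX$ be its universal cover. Following [Gro91], a form on $X$ is called $\widetilde{d}$(bounded) if its lift to $\tX$ has a bounded primitive. Marouani and Popovici [MP21a] call $X$ {\bf balanced hyperbolic} if $\omega^{n-1}$ is $\widetilde{d}$(bounded) for some Hermitian metric $\omega$. Their main vanishing theorem in degree $1$ is the following ([MP21b, Theorem 1.5]):

\vspace{1ex}

\noindent{\it For such a metric, every harmonic $L^2$-form on $\tX$ of type $(1,\,0)$, $(0,\,1)$, $(n,\,n-1)$ or $(n-1,\,n)$ vanishes.}

\vspace{1ex}

This statement involves three restrictions: the hypothesis on $X$, the exponent $2$ and the purity of the type. We determine how far each of them can be relaxed.

The closest earlier results concern K\"ahler manifolds and the exponent $2$. By Gromov [Gro89] and Arapura--Bressler--Ramachandran [ABR92], if $X$ is K\"ahler and $\tX$ carries a non-zero harmonic $L^2$-form of degree $1$, then $\tX$ fibres properly over the disc. The proof combines a {\it cup product lemma} with an $L^2$ {\it Castelnuovo--de Franchis theorem}. Both were refined by Napier and Ramachandran [NR07, Theorems 0.1 and 0.2]. Their versions still need a K\"ahler metric and one $L^2$-form and, for the cup product lemma, one form with exact real part. On the non-K\"ahler side, Marouani has recently noted that the universal cover of a Gauduchon hyperbolic manifold contains no compact hypersurface [Mar26a, Proposition 5.1], and that $L^2$ cohomology need not be concentrated in the middle degree in the balanced hyperbolic setting [Mar26b]. We know of no earlier fibration theorem of this kind for exponents $p>2$, even for projective $X$.

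\vspace{1ex}

By an {\it infinite Galois cover} $\pi:\hX\longrightarrow X$ we mean a connected unramified Galois cover whose group $G$ is infinite. Metrics on covers are always lifted from the compact base and keep their names, so the $L^p$ conditions do not depend on their choice. A {\it fibration} is a proper holomorphic surjection with connected fibres. For $0<p<\infty$, we put
$$V_p(\hX):=\big\{\theta\in C^\infty_{1,\,0}(\hX,\,\C)\cap L^p\,\mid\,d\theta=0\big\}.$$
These forms are holomorphic. The {\it rank} of $V_p(\hX)$ is the largest $r$ such that $\theta_1\wedge\dots\wedge\theta_r\not\equiv 0$ for some $\theta_1,\dots,\theta_r\in V_p(\hX)$. We write ${\cal H}^{a,\,b}_p(\tX)$ for the space of $L^p$-forms of type $(a,\,b)$ lying in $\ker d\cap\ker d^\star$. For $p=2$, this is the kernel of $\Delta=dd^\star+d^\star d$ studied in [MP21b], since $\tX$ is complete (see [Dem97, VIII, Theorem 3.2]).

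\vspace{2ex}

{\bf (I) Case of arbitrary compact complex manifolds}

\vspace{1ex}

{\bf (a)}\, Our main vanishing theorem needs no special metric.

\begin{The}\label{The:main} Let $X$ be {\bf any} compact connected complex manifold with $\dim_\C X=n\geq 2$ and let $2\leq p\leq 4$. The following statements are equivalent.

\vspace{1ex}

(i)\, There is a non-zero $d$-closed $L^p$-form of degree $1$ and of pure type on $\tX$.

(ii)\, There is a fibration of $\tX$ over the unit disc $\D$.

\vspace{1ex}

In particular, if $X$ is {\bf balanced hyperbolic}, then
$${\cal H}^{1,\,0}_p(\tX)={\cal H}^{0,\,1}_p(\tX)=0\hspace{3ex}\mbox{and}\hspace{3ex}{\cal H}^{n,\,n-1}_p(\tX)={\cal H}^{n-1,\,n}_p(\tX)=0\hspace{3ex}\mbox{for all}\hspace{1ex}0<p\leq 4.$$
\end{The}

{\bf (b)}\, We deduce it from a structure theorem that holds for all exponents and all infinite Galois covers.

\begin{The}\label{The:structure} Let $\hX$ be an infinite Galois cover of a compact connected complex manifold and let $0<p<\infty$. Suppose that $V_p(\hX)$ has rank $r\geq 1$. Then a dense open subset of $\hX$ is covered by compact irreducible analytic subsets of codimension $r$. Moreover:

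\vspace{1ex}

(i)\, if $r=1$, there is a fibration $q:\hX\longrightarrow\hY$ over a Riemann surface, and every element of $V_p(\hX)$ is the pullback of a holomorphic $1$-form on $\hY$;

(ii)\, if $r\geq 2$, then $p>2r$.
\end{The}

Thus, the fewer compact subvarieties the cover has, the larger the range of vanishing.

\begin{Cor}\label{Cor:2k} Let $2\leq k\leq n$. Suppose that no dense open subset of the infinite Galois cover $\hX$ is covered by compact irreducible analytic subsets of codimension less than $k$. Then $V_p(\hX)=0$ for all $p\leq 2k$.

In particular, if $X$ is {\bf K\"ahler hyperbolic} (i.e. has a $\widetilde{d}$(bounded) K\"ahler form), then $V_p(\tX)=0$ for all $p\leq 2n$.
\end{Cor}

When $\tX$ is the unit ball, the last statement is the known triviality of the invariant holomorphic Besov spaces for $p\leq 2n$ (see [AFJP91]).

\vspace{2ex}

{\bf (II) Case of compact K\"ahler manifolds}

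\vspace{1ex}

Here we need assume neither purity nor closedness. Note that, for $p>2$, the usual integration by parts no longer shows that $\Delta$-harmonic $L^p$-forms are closed.

\begin{The}\label{The:Kaehler} Let $\hX$ be an infinite Galois cover of a compact {\bf K\"ahler} manifold $(X,\,\omega)$ of dimension $n\geq 2$ and let $1\leq p\leq 4$. If $\xi$ is an $L^p$-form of degree $1$ on $\hX$ with $\Delta\xi=0$, then $d\xi^{1,\,0}=d\xi^{0,\,1}=0$. If $\xi\neq 0$, then $\xi$ is a pullback under a fibration of $\hX$ over a Riemann surface.
\end{The}

In particular, harmonic functions on $\hX$ with gradient in $L^4$ are pluriharmonic. For gradients in $L^2$, this is classical ([Gro89], [Li90]).

We say that a group is {\it of surface type} if its quotient by some finite normal subgroup is a cocompact Fuchsian group. For $p=2$, the first assertion below is Gromov's theorem on K\"ahler groups.

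\begin{Cor}\label{Cor:groups} Let $G$ be the fundamental group of a compact K\"ahler manifold. Suppose that $G$ is non-amenable and not of surface type. Then
$$H^1(G,\,\ell^p(G))=0\hspace{3ex}\mbox{for all}\hspace{1ex}1<p\leq 4.$$
Consequently, if $G$ is Gromov hyperbolic, the Ahlfors regular conformal dimension of its boundary is at least $4$. Likewise, every properly discontinuous isometric action of $G$ on a proper ${\rm CAT}(-1)$ space with at least three limit points has critical exponent at least $4$.
\end{Cor}

Torsion-free cocompact lattices of $PU(2,\,1)$ attain both bounds.

\vspace{2ex}

{\bf (III) Optimality}

\begin{Prop}\label{Prop:examples} (i)\, Let $2\leq k\leq n$. There is an $n$-dimensional projective balanced hyperbolic manifold $X$ such that all compact analytic subsets of $\tX$ have codimension at least $k$ and $V_p(\tX)$ has rank $k$ for every $p>2k$.

\vspace{1ex}

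(ii)\, Let $n\geq 3$. Every non-amenable finitely presented group is the fundamental group of an $n$-dimensional balanced hyperbolic manifold $X$. When the group is free, $\tX$ carries non-zero harmonic $L^2$-forms of degree $1$.
\end{Prop}

By (i), the exponents $4$, $2r$ and $2k$ above are optimal in every dimension. By (ii), purity cannot be dropped from Theorem \ref{The:main}, nor from [MP21b, Theorem 1.5]. Our methods leave open the following

\begin{Question} If $X$ is K\"ahler hyperbolic of dimension $n\geq 3$, do all the $\Delta$-harmonic $L^p$-forms of degree $1$ on $\tX$ vanish for $4<p\leq 2n$?
\end{Question}

The proofs have two parts. In $\S$\ref{section:Kaehler}, we replace the cup product lemma by two Hodge index arguments. They develop the principle that infinite volume forces self-intersections to be non-positive, which appears for compact divisors in Dingoyan's work [Din14, Corollary 3.2.1]. In $\S$\ref{section:general}, we reduce the general case to the projective one. There we use Poincar\'e series in the manner of Gromov [Gro91] and Koll\'ar [Kol95], and the reduction is modelled on the Shafarevich maps of Campana [Cam94] and Koll\'ar.

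\section{Properties of covers of compact K\"ahler manifolds}\label{section:Kaehler}

\subsection{Background}

In this subsection, $M$ is an infinite Galois cover, with group $G$, of an $n$-dimensional compact Hermitian manifold. The two lemmas are standard.

\begin{Lem}\label{Lem:summable} Let $\theta$ be a holomorphic form on $M$ and $0<p<\infty$, or a $\Delta$-harmonic form and $1\leq p<\infty$. Then $\theta$ is $L^p$ if and only if
\begin{equation}\label{eqn:summable}\sum_{\gamma\in G}\sup_K|\gamma^\star\theta|^p<\infty\hspace{3ex}\mbox{for every compact}\hspace{1ex}K\subset M.\end{equation}
In that case, $\theta$ and $\nabla\theta$ tend to $0$ at infinity and $\theta$ is $L^{p'}$ for every $p'\geq p$.
\end{Lem}

\noindent{\it Proof.} Let $K'$ be a compact neighbourhood of $K$. The mean value and Cauchy inequalities, resp. the interior elliptic estimates, give $\sup_K(|\theta|+|\nabla\theta|)^p\leq C\int_{K'}|\theta|^p\,dV$ with $C$ independent of $\theta$. Apply this to each $\gamma^\star\theta$ and sum, noting that the sets $\gamma K'$ have bounded overlap. For the converse and the last assertion, take $K$ such that $GK=M$. \hfill $\Box$

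\vspace{2ex}

Fix a function $\psi\geq 0$ in $C^\infty_c(M)$ with $\sum_\gamma\psi\circ\gamma^{-1}=1$. Let $K_0$ be its support and let $F$ be the finite set of all $s\in G$ with $sK_0\cap K_0\neq\emptyset$. To a function $c:G\to\R$ we attach $u_c:=\sum_\gamma c(\gamma)\,\psi\circ\gamma^{-1}$. Near $\gamma K_0$, we have
\begin{equation}\label{eqn:interpolation}u_c-c(\gamma)=\sum_{s\in F}\big(c(\gamma s)-c(\gamma)\big)\,\psi\circ(\gamma s)^{-1}.\end{equation}

\begin{Lem}\label{Lem:cutoff} There are compactly supported smooth functions $\chi_R:M\to[0,\,1]$, $R=1,2,\dots$, such that $|d\chi_R|+|\ddb\chi_R|\leq C/R$ and such that $\chi_R=1$ on any given compact set when $R$ is large.
\end{Lem}

\noindent{\it Proof.} Let $c$ be a word length on $G$. By (\ref{eqn:interpolation}), $u_c\geq 0$ is proper and has bounded first and second derivatives. Put $\chi_R:=\chi(u_c/R)$, where $\chi\in C_c^\infty(\R,\,[0,\,1])$ equals $1$ on $[0,\,1]$. \hfill $\Box$

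\vspace{2ex}

Let $n\geq 2$. We put $\omega_k:=\omega^k/k!$ and let $\Lambda$ be the adjoint of $\omega\wedge\cdot$. Diagonalising a real $(1,\,1)$-form $a$, we see that
\begin{equation}\label{eqn:pointwise}-|a|\,\omega\leq a\leq|a|\,\omega\hspace{3ex}\mbox{and}\hspace{3ex}a^2\wedge\omega_{n-2}=\big((\Lambda a)^2-|a|^2\big)\,\omega_n.\end{equation}
If $S$ is a product of $n-2$ positive definite $(1,\,1)$-forms, Alexandrov's inequality for mixed discriminants (which, for Hermitian forms, follows from [Gar59]) reads
\begin{equation}\label{eqn:Alexandrov}a^2\wedge S\leq\bigg(\frac{a\wedge\omega\wedge S}{\omega^2\wedge S}\bigg)^2\,\omega^2\wedge S\hspace{3ex}\mbox{for every real $(1,\,1)$-form}\hspace{1ex}a.\end{equation}
Finally, for a $(2,\,0)$-form $\sigma$ and a $(1,\,1)$-form $\beta$ with $\Lambda\beta=0$, we have
\begin{equation}\label{eqn:star}\star\sigma=\sigma\wedge\omega_{n-2}\hspace{3ex}\mbox{and}\hspace{3ex}\star\beta=-\beta\wedge\omega_{n-2}.\end{equation}

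\subsection{Harmonic $L^4$-forms of degree $1$}

For the rest of $\S$\ref{section:Kaehler}, $(M,\,\omega)$ is an infinite Galois cover of a compact {\bf K\"ahler} manifold of dimension $n\geq 2$. The first Hodge index argument applies to forms that need not be closed.

\begin{Prop}\label{Prop:index1} Let $\alpha\geq 0$ be a smooth $L^2$-form of type $(1,\,1)$ on $M$ such that $\Theta:=\ddb\alpha\wedge\omega_{n-2}\geq 0$. Then $\Theta=0$ and $\alpha^2\wedge\omega_{n-2}=0$.
\end{Prop}

\noindent{\it Proof.} Put $h:=\Lambda\alpha$. This is a non-negative $L^2$-function and we may assume that $h\not\equiv 0$. On functions, put $L:=\Lambda\,\ddb=-\frac{1}{2}\Delta$. For every real $v\in C^\infty_c(M)$, Stokes's Theorem and (\ref{eqn:pointwise}) give
\begin{equation}\label{eqn:index1}\int_M\alpha^2\wedge\omega_{n-2}+2\int_Mv\,\Theta=\int_M(\alpha+\ddb v)^2\wedge\omega_{n-2}\leq||h+Lv||^2_{L^2}.\end{equation}

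Since $M$ is complete, $L$ is essentially self-adjoint and its $L^2$ kernel consists of constants. Since $M$ has infinite volume, this kernel is zero. For $0<\lambda\leq 1$, consider the smooth function
$$u_\lambda:=(\lambda-L)^{-1}h=\int_0^\infty e^{-\lambda t}\,e^{tL}h\,dt.$$
The heat kernel is positive, so $u_\lambda\geq u_1>0$. The spectral theorem gives $||\lambda u_\lambda||_{L^2}\to 0$ as $\lambda\to 0$.

Now, $u_\lambda$, $du_\lambda$ and $Lu_\lambda$ are $L^2$, so Lemma \ref{Lem:cutoff} shows that $L(\chi_Ru_\lambda)\to Lu_\lambda=\lambda u_\lambda-h$ in $L^2$ as $R\to\infty$. Taking $v=\chi_Ru_\lambda$ in (\ref{eqn:index1}) and using Fatou's lemma, we get
$$\int_M\alpha^2\wedge\omega_{n-2}+2\int_Mu_1\,\Theta\leq||\lambda u_\lambda||^2_{L^2}.$$
Both integrands on the left are non-negative. Letting $\lambda\to 0$, we see that both vanish. \hfill $\Box$

\begin{Cor}\label{Cor:L4} Let $\theta$ and $\theta'$ be $\Delta$-harmonic $L^4$-forms of type $(1,\,0)$ on $M$. Then $d\theta=d\theta'=0$ and $\theta\wedge\theta'=0$.
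\end{Cor}

\noindent{\it Proof.} Put $\sigma:=\partial\theta$ and $\beta:=\bar\partial\theta$. The function $d^\star\theta=\partial^\star\theta=i\Lambda\beta$ is harmonic and tends to $0$ at infinity by Lemma \ref{Lem:summable}. So $\Lambda\beta=0$ by the maximum principle. Since $\omega$ is K\"ahler, (\ref{eqn:star}) then gives
$$0=\tfrac{1}{2}\Delta\theta=\bar\partial^\star\beta=-\star\partial\star\beta=\star(\partial\beta\wedge\omega_{n-2}).$$
Hence the last two terms of the identity
$$\ddb(i\theta\wedge\bar\theta)=\sigma\wedge\bar\sigma-\beta\wedge\bar\beta-\partial\beta\wedge\bar\theta+\theta\wedge\overline{\partial\beta}$$
vanish after multiplication by $\omega_{n-2}$. Using (\ref{eqn:star}) again, we get
$$\ddb(i\theta\wedge\bar\theta)\wedge\omega_{n-2}=(|\sigma|^2+|\beta|^2)\,\omega_n=|d\theta|^2\,\omega_n.$$
The same holds for $\theta'$. Thus Proposition \ref{Prop:index1} applies to the $L^2$-form $\alpha:=i\theta\wedge\bar\theta+i\theta'\wedge\bar\theta'$, for which $\Theta=(|d\theta|^2+|d\theta'|^2)\,\omega_n$ and $\alpha^2\wedge\omega_{n-2}=2\,|\theta\wedge\theta'|^2\,\omega_n$. \hfill $\Box$

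\subsection{Closed semi-positive $L^n$-forms of bidegree $(1,\,1)$}

To reach the exponent $2n$, we replace $\omega^{n-2}$ by a product of powers of $\omega$ and of $\alpha$ itself. The resulting Laplacian degenerates where $\alpha$ does, so we have to regularise it.

\begin{Prop}\label{Prop:index2} Let $\alpha\geq 0$ be a smooth, bounded, $d$-closed $(1,\,1)$-form on $M$ that is positive definite on the complement $U$ of a proper analytic subset. Then $\alpha$ is {\bf not} $L^n$.
\end{Prop}

\noindent{\it Proof.} Suppose that $\alpha$ is $L^n$. Note that $U$ is connected and has full measure.

\vspace{1ex}

$\bullet$ {\it Choice of a weight.} Put $I_k:=\int_M\alpha^k\wedge\omega^{n-k}\in(0,\,+\infty]$. Since $I_0=+\infty$, there is a largest $j\in\{0,\dots,n-2\}$ with $I_j=+\infty$. For $0\leq\varepsilon\leq 1$ and for $(1,\,1)$-forms $a$, set
$$S_\varepsilon:=(\alpha+\varepsilon\omega)^j\wedge\omega^{n-j-2},\hspace{3ex}\mu_\varepsilon:=\omega^2\wedge S_\varepsilon,\hspace{3ex}T_\varepsilon a:=\frac{a\wedge\omega\wedge S_\varepsilon}{\mu_\varepsilon},\hspace{3ex}h_\varepsilon:=T_\varepsilon\alpha.$$
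For $\varepsilon=0$, the last two are defined on $U$ only. We have $S_0\leq S_\varepsilon\leq S_1$, $\mu_0(U)=I_j=+\infty$ and, by (\ref{eqn:pointwise}), $|T_\varepsilon a|\leq|a|$ for real $a$.

We claim that $h_0\in L^2(\mu_0)$. If $j=n-2$, this follows from $h_0^2\,\mu_0\leq|\alpha|^n\,\omega^n$. If $j<n-2$, then $\int h_0^2\,\mu_0\leq(\sup|\alpha|)\,I_{j+1}$, which is finite by the maximality of $j$.

For $\varepsilon>0$ and real functions $u,v$, put $L_\varepsilon u:=T_\varepsilon(\ddb u)$ and $Q_\varepsilon(u,\,v):=\mbox{Re}\,T_\varepsilon(i\partial u\wedge\bar\partial v)$. Then $L_\varepsilon$ is elliptic, $0\leq Q_\varepsilon(u,\,u)\leq|du|^2$ and
$$L_\varepsilon(uv)=u\,L_\varepsilon v+2\,Q_\varepsilon(u,\,v)+v\,L_\varepsilon u.$$
Since $\omega\wedge S_\varepsilon$ is closed, $\int v\,L_\varepsilon u\,\mu_\varepsilon=-\int Q_\varepsilon(u,\,v)\,\mu_\varepsilon$ when $v$ has compact support.

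\vspace{1ex}

$\bullet$ {\it A sequence of Dirichlet problems.} Fix a real $f\in C^\infty_c(U)$ and put $c:=||f||_{L^2(\mu_1)}$. Let $R$ be so large that $\chi_R=1$ on the support of $f$, and let $D_R$ be a relatively compact open set containing the support of $\chi_R$. By dominated convergence, we can choose $\varepsilon=\varepsilon(R)\in(0,\,1]$ such that
\begin{equation}\label{eqn:choice}||h_\varepsilon-f||_R\leq||h_0-f||_{L^2(\mu_0)}+1/R,\end{equation}
where $||\cdot||_R$ is the norm of $L^2(D_R,\,\mu_\varepsilon)$.

Put $\lambda:=R^{-1/2}$. By the Lax--Milgram theorem, the equation $(\lambda-L_\varepsilon)u_R=f$ has a real solution $u_R\in W^{1,\,2}_0(D_R)$. It is smooth in $D_R$ and satisfies
$$\lambda\,||u_R||_R^2+\int_{D_R}Q_\varepsilon(u_R,\,u_R)\,\mu_\varepsilon=\int_{D_R}fu_R\,\mu_\varepsilon\leq c\,||u_R||_R.$$
In terms of $w_R:=\lambda u_R$, this gives
\begin{equation}\label{eqn:energy}||w_R||_R\leq c,\hspace{3ex}\int_{D_R}Q_\varepsilon(w_R,\,w_R)\,\mu_\varepsilon\leq c^2\lambda,\hspace{3ex}||w_R||_R^2\leq\int_{D_R}|fw_R|\,\mu_1.\end{equation}

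\vspace{1ex}

$\bullet$ {\it The norms $||w_R||_R$ tend to $0$.} On any compact subset of $U$, we have $S_\varepsilon\geq S_0\geq\delta\,\omega^{n-2}$ for some $\delta>0$. So the first two inequalities in (\ref{eqn:energy}) show that $(w_R)$ is bounded in $L^2_{loc}(U)$ and that $dw_R\to 0$ in $L^2_{loc}(U)$. By Rellich's lemma, every subsequence has a further subsequence converging in $L^2_{loc}(U)$, and the limit is a constant because $U$ is connected. This constant has norm at most $c$ in $L^2(\mu_0)$, since $\mu_0\leq\mu_\varepsilon$. As $\mu_0(U)=+\infty$, it is zero. Hence $w_R\to 0$ in $L^2_{loc}(U)$ and the third inequality in (\ref{eqn:energy}) gives $||w_R||_R\to 0$.

\vspace{1ex}

$\bullet$ {\it Conclusion.} The function $v:=\chi_Ru_R$ lies in $C^\infty_c(D_R)$ and
$$h_\varepsilon+L_\varepsilon v=(h_\varepsilon-f)+\chi_Rw_R+e_R,\hspace{3ex}\mbox{where}\hspace{1ex}e_R:=2\,Q_\varepsilon(\chi_R,\,u_R)+u_R\,L_\varepsilon\chi_R.$$
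By Lemma \ref{Lem:cutoff}, the Cauchy--Schwarz inequality and (\ref{eqn:energy}), we have $||e_R||_R\leq C'c\,(\lambda^{-1/2}+\lambda^{-1})/R$ with $C'$ independent of $R$. This tends to $0$. On the other hand, $\alpha$ and $S_\varepsilon$ are closed, so Stokes's Theorem and (\ref{eqn:Alexandrov}) give
$$\int_{D_R}\alpha^2\wedge S_0\leq\int_{D_R}\alpha^2\wedge S_\varepsilon=\int_{D_R}(\alpha+\ddb v)^2\wedge S_\varepsilon\leq||h_\varepsilon+L_\varepsilon v||_R^2.$$
Letting $R\to\infty$ and using (\ref{eqn:choice}), we get $I_{j+2}\leq||h_0-f||^2_{L^2(\mu_0)}$. Since $C^\infty_c(U)$ is dense in $L^2(\mu_0)$, it follows that $I_{j+2}=0$. This contradicts the positivity of $\alpha$ on $U$. \hfill $\Box$

\section{Properties of covers of arbitrary compact complex manifolds}\label{section:general}

In $\S\S$\ref{subsection:reduction}--\ref{subsection:higher}, we prove Theorem \ref{The:structure}. We put $V:=V_p(\hX)$ and fix $\theta_1,\dots,\theta_r\in V$ with
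$$\Omega:=\theta_1\wedge\dots\wedge\theta_r\not\equiv 0.$$
The space $V$ is $G$-invariant. By the maximality of $r$, its elements lie pointwise in the span of the $\theta_j$'s wherever $\Omega\neq 0$.

\subsection{Reduction to a projective base}\label{subsection:reduction}

The field $\C(X)$ of meromorphic functions on $X$ is finitely generated over $\C$ (see [Uen75, $\S 3$]). Consider its subfield
$${\cal K}:=\{h\in\C(X)\,\mid\,d(\pi^\star h)\wedge\Omega=0\}.$$
Differentiating a minimal polynomial shows that ${\cal K}$ is algebraically closed in $\C(X)$. Being finitely generated, ${\cal K}$ is the function field of a projective manifold $Y$, and we get a dominant meromorphic map from $X$ to $Y$. The lifted differentials of the elements of ${\cal K}$ lie generically in the span of the $\theta_j$'s, so $\dim Y\leq r$.

By Hironaka's theorems, we can choose $Y$ and a modification $X'\to X$, with $X'$ smooth, such that the induced map
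$$\varphi:X'\longrightarrow Y$$
is holomorphic and is a submersion over $Y^0:=Y\setminus D$, where $D=\sum D_i$ is a simple normal crossing divisor. The fibres of $\varphi$ are connected. Indeed, its Stein factorisation is a normal variety finite over $Y$ whose function field lies in $\C(X)$, hence equals ${\cal K}$.

Let $\hX':=X'\times_X\hX$. This is a Galois cover of $X'$ with group $G$ and a modification of $\hX$. We pull the elements of $V$ back to $\hX'$ without changing their names. They still satisfy (\ref{eqn:summable}).

\begin{Lem}\label{Lem:finite} For $y\in Y^0$, the image of $\pi_1(\varphi^{-1}(y))$ in $G$ is {\bf finite}.
\end{Lem}

\noindent{\it Proof.} Since $\varphi$ is a $C^\infty$ fibre bundle over $Y^0$, it suffices to treat one $y$. We will use the fact that the non-zero terms of an absolutely summable family $(a_\gamma)$ of complex numbers are determined, up to order, by the sums $\sum_\gamma a_\gamma^k$, $k\geq 1$. Indeed, these sums determine the logarithmic derivative near $0$ of the entire function $t\mapsto\prod_\gamma(1-ta_\gamma)$.

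\vspace{1ex}

$\bullet$ {\it Poincar\'e series.} On $U:=\{\Omega\neq 0\}\subset\hX'$, we can write $\gamma^\star\Omega=g_\gamma\,\Omega$ with $g_\gamma$ holomorphic. Both $\Omega$ and $\gamma^\star\Omega$ are closed, so $dg_\gamma\wedge\Omega=0$. Fix an integer $m\geq p$. By Lemma \ref{Lem:summable}, $\sum_\gamma\sup_K|\gamma^\star\Omega|^m<\infty$ for every compact $K$. Hence, for $k\geq 1$, the series
$$P_k:=\sum_{\gamma\in G}(\gamma^\star\Omega)^{\otimes mk}$$
converges normally to a $G$-invariant holomorphic tensor. On $U$, we have $P_k=s_k\,\Omega^{\otimes mk}$, where $s_k:=\sum_\gamma g_\gamma^{mk}$ satisfies $ds_k\wedge\Omega=0$. Since $g_{\rm id}=1$, there is an $l$ with $s_l\not\equiv 0$. The tensors $P_k^{\otimes l}$ and $P_l^{\otimes k}$ are proportional, so their ratio is a meromorphic function $h_k$ on $X'$. Its lift equals $s_k^l/s_l^k$ on $U$. Thus $h_k\in{\cal K}=\C(Y)$.

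\vspace{1ex}

$\bullet$ {\it Restriction to a fibre.} Avoiding countably many proper analytic subsets, we choose $x\in U$ with $s_l(x)\neq 0$ whose image $y$ lies in $Y^0$ and is a regular point of every $h_k$. Let $Z$ be the connected component through $x$ of the preimage of $\varphi^{-1}(y)$ in $\hX'$. We must show that the stabiliser $N\subset G$ of the manifold $Z$ is finite.

On a small connected neighbourhood $B$ of $x$ in $Z$, choose a holomorphic root $b=s_l^{1/l}$ and put $a_\gamma:=g_\gamma^m/b$. Then $(\sum_\gamma a_\gamma^k)^l=h_k(y)$ on $B$, so every sum $\sum_\gamma a_\gamma^k$ is constant on $B$. By the fact recalled above, each $a_\gamma$ takes its values in a fixed countable set, hence is constant. So $g_\gamma^m=a_\gamma/a_{\rm id}$ is constant on $B$, and $g_\gamma$ equals a constant $c_\gamma$ there.

By analytic continuation, $\gamma^\star\Omega=c_\gamma\,\Omega$ as sections of $\Lambda^{r,\,0}T^\star\hX'$ along the whole of $Z$. Therefore, $\gamma\mapsto c_\gamma$ is a homomorphism $N\to\C^\star$. In particular, $|c_\gamma|^m+|c_{\gamma^{-1}}|^m\geq 2$ for all $\gamma\in N$. Since $\sum_\gamma|c_\gamma|^m<\infty$, the group $N$ is finite. \hfill $\Box$

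\vspace{2ex}

Let $X^0:=\varphi^{-1}(Y^0)$ and let $\hX^0\subset\hX'$ be its preimage, which is connected. The map $\pi_1(X^0)\to G$ is onto and the sequence
$$\pi_1(\varphi^{-1}(y))\longrightarrow\pi_1(X^0)\longrightarrow\pi_1(Y^0)\longrightarrow 1$$
is exact. So the finite group $N$ is normal in $G$ and $\pi_1(Y^0)$ maps onto the infinite group $\overline{G}:=G/N$. Let $\hY^0\to Y^0$ be the corresponding Galois cover. Then $\varphi$ lifts to a $G$-equivariant proper submersion with connected fibres
$$q:\hX^0\longrightarrow\hY^0.$$

Let ${\cal E}$ be the Fr\'echet space of closed holomorphic $1$-forms on $\hX'$ whose restrictions to the fibres of $q$ vanish. On $\hX^0$, each $\theta\in{\cal E}$ equals $q^\star\eta_\theta$ for a unique holomorphic $1$-form $\eta_\theta$ on $\hY^0$, because $\theta$ is closed and the fibres are connected.

\begin{Lem}\label{Lem:descent} We have $V\subset{\cal E}$ and $\dim Y=r$.
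\end{Lem}

\noindent{\it Proof.} A closed form that is exact on one fibre of $q$ is exact on all of them. So the subspace $V^0\subset V$ of forms with this property is $G$-invariant, and $V/V^0$ embeds in the finite-dimensional space $H^1_{DR}(Z,\,\C)$ for a fixed fibre $Z$. For $\theta\in V$, (\ref{eqn:summable}) shows that the periods of $\gamma^\star\theta$ on $Z$ tend to $0$ as $\gamma$ leaves every finite subset of $G$. Hence the operators $\gamma^\star$ and $(\gamma^{-1})^\star$ on $V/V^0$ both tend to $0$. Their product is the identity, so $V=V^0$.

An exact holomorphic $1$-form on a compact manifold vanishes, so $V\subset{\cal E}$. Then $\Omega=q^\star(\eta_{\theta_1}\wedge\dots\wedge\eta_{\theta_r})$, which gives $\dim Y\geq r$. \hfill $\Box$

\vspace{2ex}

\noindent $\bullet$ {\bf Proof of the first assertion of Theorem \ref{The:structure}.} Consider the fibres of $q$ that meet the open set on which $\hX'\to\hX$ is an isomorphism. Their images in $\hX$ are compact, irreducible and of codimension $r$, and they cover a dense open subset. \hfill $\Box$

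\vspace{2ex}

To handle the divisor $D$, we use local slices.

\begin{Lem}\label{Lem:slice} For each $i$, there exist an integer $m_i\geq 1$, a point $o_i\in D_i$, local coordinates $y_1,\dots,y_r$ centred at $o_i$ in which $D=\{y_1=0\}$, and a holomorphic map $\sigma_i$ from a neighbourhood of $0\in\C^r$ to $X'$ such that
$$\varphi\circ\sigma_i(t_1,\dots,t_r)=(t_1^{m_i},\,t_2,\dots,t_r).$$
\end{Lem}

\noindent{\it Proof.} Let $E_i$ be a component of the divisor $\varphi^\star D_i$ that maps onto $D_i$ and let $m_i$ be its multiplicity. Near a general point $x\in E_i$, the set $\varphi^{-1}(D)$ is smooth and equals $E_i$, the map $E_i\to D_i$ is a submersion, and $o_i:=\varphi(x)$ is a smooth point of $D$. So $\varphi^\star y_1=t_1^{m_i}$ for a local equation $t_1$ of $E_i$, and $t_1,\varphi^\star y_2,\dots,\varphi^\star y_r$ are part of a coordinate system centred at $x$. Setting the other coordinates equal to $0$ defines $\sigma_i$. \hfill $\Box$

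\subsection{Case of rank $1$}

\noindent $\bullet$ {\bf Proof of (i) of Theorem \ref{The:structure}.} Here $Y$ is a curve and $D$ is the finite set of the points $o_i$. Let $W$ be a small disc about $o_i$. The slice $\sigma_i$ lifts to $\hX'$, so the monodromy of $\hY^0\to Y^0$ around $o_i$ has order dividing $m_i$. Hence the components of the preimage of $W\setminus\{o_i\}$ in $\hY^0$ are punctured discs. Filling in all the punctures, we get a Riemann surface $\hY$.

Let $B$ be a component of the preimage of $\varphi^{-1}(W)$ in $\hX'$. Then $B\cap\hX^0$ is connected, so it is the preimage under $q$ of one of these punctured discs. Therefore, the covering $B\to\varphi^{-1}(W)$ has degree at most $m_i|N|$, and $B$ is proper over $W$. By Riemann's extension theorem, $q$ extends to a proper holomorphic map from $B$ onto the filled disc. We obtain a proper holomorphic surjection $q:\hX'\to\hY$. Its general fibre is connected, hence so are all its fibres, by Stein factorisation.

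Since $\hX'$ is non-compact, so is $\hY$. Thus $q$ is constant on every compact connected analytic subset, in particular on the fibres of $\hX'\to\hX$. So $q$ descends to a fibration $\hX\to\hY$.

Finally, let $\theta\in V$ and let $\widehat\sigma_i$ be a lift of $\sigma_i$ to $B$. The map $q\circ\widehat\sigma_i$ has the form $t\mapsto t^e$ in suitable coordinates, and it pulls $\eta_\theta$ back to the holomorphic form $\widehat\sigma_i^\star\theta$. The Laurent expansion of $\eta_\theta$ at the puncture therefore has no negative terms. So $\eta_\theta$ is holomorphic on $\hY$. \hfill $\Box$

\subsection{Case of higher rank}\label{subsection:higher}

\noindent $\bullet$ {\bf Proof of (ii) of Theorem \ref{The:structure}.} We transfer the forms $\theta_j$ to an unramified cover of an $r$-dimensional projective manifold.

By Kawamata's covering theorem (see [Laz04, Proposition 4.1.12]), there exist a projective manifold $Y'$ and a finite surjective morphism $\tau:Y'\to Y$ such that $\tau^\star D_i=m_iD_i'$ for all $i$, where the $D_i'$ are smooth and $D':=\sum D_i'$ has simple normal crossings. Let $P^0\to Y'\setminus D'$ be the pullback of the principal $\overline{G}$-bundle $\hY^0\to Y^0$. For $\theta\in{\cal E}$, let $\theta^\flat$ be the pullback of $\eta_\theta$ to $P^0$.

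\vspace{1ex}

{\it Step 1: extension across $D'$.} Every irreducible component of $D_i'$ maps onto $D_i$, so it has a point above $o_i$. On a small ball $B$ about this point, $\tau^\star y_1=t^{m_i}$ for a holomorphic function $t$. The map
$$\sigma:=\sigma_i(t,\,\tau^\star y_2,\dots,\tau^\star y_r):B\longrightarrow X'$$
satisfies $\varphi\circ\sigma=\tau$. It lifts to $\widehat\sigma:B\to\hX'$, and $q\circ\widehat\sigma$ defines a section $s$ of $P^0$ over $B\setminus D'$. Thus $P^0$ has trivial monodromy around every component of $D'$. The kernel of $\pi_1(Y'\setminus D')\to\pi_1(Y')$ is normally generated by small loops around these components, so $P^0$ extends to a principal $\overline{G}$-bundle $P\to Y'$.

The sections of $P$ over $B$ are the extensions of the translates $\gamma s$, $\gamma\in G$, and $(\gamma s)^\star\theta^\flat=\widehat\sigma^\star\gamma^\star\theta$ is holomorphic on $B$. So $\theta^\flat$ extends holomorphically across some point of each irreducible component of the hypersurface $P\setminus P^0$. It then extends across the whole smooth part of this hypersurface, by the identity theorem applied to its Laurent coefficients, and to all of $P$ by Hartogs's theorem.

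\vspace{1ex}

{\it Step 2: integrability.} The linear map $\theta\mapsto\theta^\flat$ from ${\cal E}$ to the Fr\'echet space of holomorphic $1$-forms on $P$ is $G$-equivariant. Its graph is closed, since the value of $\theta^\flat$ at any point of $P^0$ depends continuously on $\theta$. So it is continuous: for every compact $K'\subset P$, there are a compact $K\subset\hX'$ and a constant $C$ such that $\sup_{K'}|\theta^\flat|\leq C\sup_K|\theta|$ for all $\theta\in{\cal E}$. Applying this to the translates of $\theta_j$, we get
\begin{equation}\label{eqn:transfer}\sum_{\gamma\in G}\sup_{K'}|\gamma^\star\theta_j^\flat|^p<\infty,\hspace{5ex}j=1,\dots,r.\end{equation}

{\it Step 3: conclusion.} Since $\tau$ is finite and surjective, the image of $\pi_1(Y'\setminus D')$ has finite index in $\pi_1(Y^0)$. Hence the stabiliser of a connected component $M$ of $P$ has finite index in $\overline{G}$. So $M$ is an infinite Galois cover of the projective manifold $Y'$, whose dimension is $r\geq 2$.

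By (\ref{eqn:transfer}) and Lemma \ref{Lem:summable}, the forms $\theta_j^\flat$ lie in $V_p(M)$. Their product is not identically zero, since $M\cap P^0\to\hY^0$ is generically a local biholomorphism. Thus
$$\alpha:=\sum_{j=1}^ri\,\theta_j^\flat\wedge\overline{\theta_j^\flat}$$
is closed, bounded, semi-positive, and positive definite outside a proper analytic subset of $M$. If $p\leq 2r$, the $\theta_j^\flat$ are $L^{2r}$, so $\alpha$ is $L^r$. This contradicts Proposition \ref{Prop:index2}. Hence $p>2r$. \hfill $\Box$

\subsection{The vanishing theorems}

\noindent $\bullet$ {\bf Proof of Theorem \ref{The:main}.} ``(i)$\implies$(ii)'' After conjugating if necessary, we have a non-zero $\theta\in V_p(\tX)$. It is the differential of a non-constant holomorphic function, so $\tX$ is non-compact. Since $p\leq 4$, Theorem \ref{The:structure} gives $r=1$, a fibration $q:\tX\to\hY$ and a holomorphic form $\eta$ with $\theta=q^\star\eta$. A fibration is surjective on fundamental groups, so the non-compact surface $\hY$ is $\D$ or $\C$.

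In both cases, holomorphic maps to $\hY$ are constant on compact connected analytic sets. So $G=\pi_1(X)$ permutes the fibres of $q$ and acts holomorphically on $\hY$. This action is proper and cocompact because $q$ is proper and onto.

Suppose that $\hY=\C$. A proper holomorphic action on $\C$ is by Euclidean isometries. Write $\eta=g\,dz$, so that $|\gamma^\star\eta|=|g\circ\gamma|\,|dz|$. As $\gamma\to\infty$, (\ref{eqn:summable}) shows that $g\circ\gamma\to 0$ locally uniformly away from the discrete set of critical values of $q$, hence on all of $\C$ by the maximum principle. By cocompactness, the entire function $g$ tends to $0$ at infinity. So $\theta=0$, a contradiction.

\vspace{1ex}

``(ii)$\implies$(i)'' Let $q:\tX\to\D$ be a fibration. As above, $q\circ\gamma=a_\gamma\circ q$ for a proper action $\gamma\mapsto a_\gamma$ of $G$ on $\D$. Let $K\subset\tX$ be compact and let $K'\subset\D$ be a compact neighbourhood of $q(K)$. The mean value inequality gives
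$$\sum_\gamma\sup_K|\gamma^\star dq|^2\leq C\sum_\gamma\sup_{q(K)}|a_\gamma'|^2\leq C'\sum_\gamma\mbox{Area}\,(a_\gamma(K')),$$
where the area is Euclidean. The last sum is finite because the sets $a_\gamma(K')\subset\D$ have bounded overlap. By Lemma \ref{Lem:summable}, $dq\in V_p(\tX)$ for all $p\geq 2$.

\vspace{1ex}

Now let $X$ be balanced hyperbolic. If (ii) held, a smooth fibre would be a compact hypersurface on which the exact form $\omega^{n-1}$ has positive integral, which is impossible. So $V_4(\tX)=0$, hence $V_p(\tX)=0$ for all $p\leq 4$ (by Lemma \ref{Lem:summable}, or trivially if $\tX$ is compact). Conjugation and the Hodge star operator give the other three types. \hfill $\Box$

\vspace{2ex}

\noindent $\bullet$ {\bf Proof of Corollary \ref{Cor:2k}.} If $V_p(\hX)$ has rank $r\geq 1$, the first assertion of Theorem \ref{The:structure} gives $r\geq k\geq 2$, and (ii) gives $p>2k$. If $X$ is K\"ahler hyperbolic, $\tX$ has an exact K\"ahler form. So it has no compact analytic subset of positive dimension, and we can take $k=n$. \hfill $\Box$

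\vspace{2ex}

\noindent $\bullet$ {\bf Proof of Theorem \ref{The:Kaehler}.} The K\"ahler Laplacian is real and preserves types. So $\xi^{1,\,0}$ and $\overline{\xi^{0,\,1}}$ are $\Delta$-harmonic $L^p$-forms of type $(1,\,0)$. They are $L^4$ by Lemma \ref{Lem:summable}, hence closed by Corollary \ref{Cor:L4}. If $\xi\neq 0$, the same corollary shows that $V_p(\hX)$ has rank $1$, and (i) of Theorem \ref{The:structure} applies. \hfill $\Box$

\vspace{2ex}

\noindent $\bullet$ {\bf Proof of Corollary \ref{Cor:groups}.} Write $G=\pi_1(X)$ with $X$ compact K\"ahler. The hypotheses on $G$ force $\dim_\C X\geq 2$. A fibration $\tX\to\D$ would give a proper cocompact holomorphic action of $G$ on $\D$, so $G$ would be of surface type. By Theorems \ref{The:main} and \ref{The:Kaehler}, $\tX$ therefore carries no non-zero $\Delta$-harmonic $L^p$-form of degree $1$.

Let $c:G\to\R$ satisfy $\sum_\gamma|c(\gamma s)-c(\gamma)|^p<\infty$ for every $s\in G$. The vanishing of $H^1(G,\,\ell^p(G))$ means that every such $c$ is the sum of a constant and an $\ell^p$-function (see [BMV05]). By (\ref{eqn:interpolation}), both $du_c$ and $\Delta u_c$ are $L^p$.

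Since $G$ is non-amenable, the spectrum of $\Delta$ on $L^2$-functions on $\tX$ is bounded away from $0$ [Bro81]. The heat semigroup is a contraction on $L^1$ and on $L^\infty$. By interpolation, its norm on $L^p$ decays exponentially. Hence
$$v:=\int_0^\infty e^{-t\Delta}(\Delta u_c)\,dt$$
is an $L^p$ solution of $\Delta v=\Delta u_c$. It is smooth, and the interior $L^p$ elliptic estimates, summed over the translates of $K_0$, show that $dv$ is $L^p$. So $d(u_c-v)$ is a $\Delta$-harmonic $L^p$-form and must vanish. Thus $u_c-a$ is $L^p$ for some constant $a$, and (\ref{eqn:interpolation}) gives $c-a\in\ell^p(G)$.

Finally, $H^1(G,\,\ell^p(G))\neq 0$ whenever $p>1$ exceeds the Ahlfors regular conformal dimension of the boundary of a non-elementary hyperbolic group $G$ [BP03], or the critical exponent of an action as in the statement [BMV05]. Taking $p=4$ gives the last two assertions. \hfill $\Box$

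\section{Examples}

\noindent $\bullet$ {\bf Proof of (i) of Proposition \ref{Prop:examples}.} Let $X$ be the product of $\Proj^{n-k}$ with a compact quotient of the unit ball $\B^k$ by a torsion-free lattice. Put $\omega:=\omega_\B+\omega_{FS}$, where $\omega_\B:=-\ddb\log(1-|z|^2)$. The form $\omega_\B$ has the bounded primitive $-i\bar\partial\log(1-|z|^2)$. Since $n-1>n-k$, every non-zero term in the expansion of $\omega^{n-1}$ is the product of $\omega_\B$ with a bounded closed form. So $X$ is balanced hyperbolic.

The compact connected analytic subsets of $\tX=\B^k\times\Proj^{n-k}$ lie in the fibres over $\B^k$, and all holomorphic $1$-forms come from $\B^k$. We have $|dz_j|^2_{\omega_\B}\leq C\,(1-|z|^2)$, while the volume form of $\omega_\B$ is a constant multiple of $(1-|z|^2)^{-k-1}$ times the Lebesgue measure. So $dz_1,\dots,dz_k$ are $L^p$ as soon as $p/2-k-1>-1$, that is, $p>2k$. \hfill $\Box$

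\vspace{2ex}

\noindent $\bullet$ {\bf Proof of (ii) of Proposition \ref{Prop:examples}.} We use three known facts.

\vspace{1ex}

(a)\, Every finitely presented group is the fundamental group of a closed oriented anti-self-dual Riemannian $4$-manifold $\Sigma$ [Tau92].

(b)\, The twistor space $\varpi:Z\to\Sigma$, namely the sphere bundle of self-dual $2$-forms of norm $\sqrt 2$, is then a complex threefold [AHS78], and its natural Hermitian metric $\omega_Z$ satisfies $d\omega_Z^2=0$ [Mic82].

(c)\, The volume form of a closed oriented Riemannian manifold with non-amenable fundamental group is $\widetilde{d}$(bounded). Indeed, the universal cover satisfies a linear isoperimetric inequality, and this yields a bounded primitive [Sik01].

\vspace{1ex}

Apply (a) to the given group $G$. Then $\pi_1(Z)=G$. We have $\omega_Z=\omega_H+\omega_F$, where $\omega_F$ is the area form of the round fibres and $\omega_H$ is, at $z\in Z$, the pullback of the $2$-form $z$. So
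$$\omega_Z^2=2\,\varpi^\star dV_\Sigma+2\,\omega_H\wedge\omega_F.$$
The integral of this form along the fibres of $\varpi$ vanishes, because the mean of $z$ over a sphere centred at the origin is $0$. The Gysin sequence
$$H^4_{DR}(\Sigma,\,\R)\stackrel{\varpi^\star}{\longrightarrow}H^4_{DR}(Z,\,\R)\stackrel{\varpi_\star}{\longrightarrow}H^2_{DR}(\Sigma,\,\R)$$
then gives $\omega_Z^2=a\,\varpi^\star dV_\Sigma+d\kappa$ for a constant $a$ and a smooth $3$-form $\kappa$ on $Z$. By (c) applied to $\Sigma$, the form $\omega_Z^2$ is $\widetilde{d}$(bounded). By (c) applied to $Z$, so is $\omega_Z^3$.

On $X:=Z\times\Proj^{n-3}$, every non-zero term of $(\omega_Z+\omega_{FS})^{n-1}$ is a multiple of the product of $\omega_Z^2$ or $\omega_Z^3$ with a power of $\omega_{FS}$. So $X$ is balanced hyperbolic and $\pi_1(X)=G$.

By [Dod77], the space of harmonic $L^2$-forms of degree $1$ on $\tX$ has von Neumann dimension equal to the first $L^2$ Betti number of $G$. If $G$ is free of rank $k\geq 2$, this number is $k-1>0$. \hfill $\Box$

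\vspace{3ex}

\noindent{\bf References.}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}

[ABR92]\, D. Arapura, P. Bressler, M. Ramachandran --- {\it On the Fundamental Group of a Compact K\"ahler Manifold} --- Duke Math. J. {\bf 68} (1992), 477-488.

[AFJP91]\, J. Arazy, S. Fisher, S. Janson, J. Peetre --- {\it Membership of Hankel Operators on the Ball in Unitary Ideals} --- J. London Math. Soc. (2) {\bf 43} (1991), 485-508.

[AHS78]\, M. Atiyah, N. Hitchin, I. Singer --- {\it Self-Duality in Four-Dimensional Riemannian Geometry} --- Proc. Roy. Soc. London A {\bf 362} (1978), 425-461.

[BMV05]\, M. Bourdon, F. Martin, A. Valette --- {\it Vanishing and Non-Vanishing for the First $L^p$-Cohomology of Groups} --- Comment. Math. Helv. {\bf 80} (2005), 377-389.

[BP03]\, M. Bourdon, H. Pajot --- {\it Cohomologie $\ell_p$ et espaces de Besov} --- J. Reine Angew. Math. {\bf 558} (2003), 85-108.

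[Bro81]\, R. Brooks --- {\it The Fundamental Group and the Spectrum of the Laplacian} --- Comment. Math. Helv. {\bf 56} (1981), 581-598.

[Cam94]\, F. Campana --- {\it Remarques sur le rev\^etement universel des vari\'et\'es k\"ahl\'eriennes compactes} --- Bull. Soc. Math. France {\bf 122} (1994), 255-284.

[Dem97]\, J.-P. Demailly --- {\it Complex Analytic and Differential Geometry} --- online book, Institut Fourier, Grenoble.

[Din14]\, P. Dingoyan --- {\it A Factorisation Theorem for Curve with Vanishing Self-Intersection} --- arXiv:1405.3593.

[Dod77]\, J. Dodziuk --- {\it De Rham-Hodge Theory for $L^2$-Cohomology of Infinite Coverings} --- Topology {\bf 16} (1977), 157-165.

[Gar59]\, L. G{\aa}rding --- {\it An Inequality for Hyperbolic Polynomials} --- J. Math. Mech. {\bf 8} (1959), 957-965.

[Gro89]\, M. Gromov --- {\it Sur le groupe fondamental d'une vari\'et\'e k\"ahl\'erienne} --- C. R. Acad. Sci. Paris, S\'er. I, {\bf 308} (1989), 67-70.

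[Gro91]\, M. Gromov --- {\it K\"ahler Hyperbolicity and $L_2$-Hodge Theory} --- J. Diff. Geom. {\bf 33} (1991), 263-292.

[Kol95]\, J. Koll\'ar --- {\it Shafarevich Maps and Automorphic Forms} --- Princeton University Press, 1995.

[Laz04]\, R. Lazarsfeld --- {\it Positivity in Algebraic Geometry I} --- Springer, 2004.

[Li90]\, P. Li --- {\it On the Structure of Complete K\"ahler Manifolds with Nonnegative Curvature Near Infinity} --- Invent. Math. {\bf 99} (1990), 579-600.

[Mar26a]\, S. Marouani --- {\it Non-K\"ahler Hyperbolicity: Surfaces and Codimension One} --- arXiv:2611.07098.

[Mar26b]\, S. Marouani --- {\it Hyperbolicity Notions on Complete Non-Compact Complex Manifolds} --- arXiv:2611.15396.

[Mic82]\, M. L. Michelsohn --- {\it On the Existence of Special Metrics in Complex Geometry} --- Acta Math. {\bf 149} (1982), 261-295.

[MP21a]\, S. Marouani, D. Popovici --- {\it Balanced Hyperbolic and Divisorially Hyperbolic Compact Complex Manifolds} --- arXiv:2107.08972.

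[MP21b]\, S. Marouani, D. Popovici --- {\it Some Properties of Balanced Hyperbolic Compact Complex Manifolds} --- arXiv e-print, July 2021.

[NR07]\, T. Napier, M. Ramachandran --- {\it $L^2$ Castelnuovo-de Franchis, the Cup Product Lemma, and Filtered Ends of K\"ahler Manifolds} --- arXiv:0711.1155.

[Sik01]\, J.-C. Sikorav --- {\it Growth of a Primitive of a Differential Form} --- Bull. Soc. Math. France {\bf 129} (2001), 159-168.

[Tau92]\, C. H. Taubes --- {\it The Existence of Anti-Self-Dual Conformal Structures} --- J. Diff. Geom. {\bf 36} (1992), 163-253.

[Uen75]\, K. Ueno --- {\it Classification Theory of Algebraic Varieties and Compact Complex Spaces} --- Lecture Notes in Math. {\bf 439}, Springer, 1975.

\endgroup

\end{document}
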